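\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{AlphTheorem}{Theorem}
\renewcommand{\theAlphTheorem}{\Alph{AlphTheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Qut}{Qut}
\DeclareMathOperator{\Star}{star}

\title{Maximally asymmetric graphs with quantum symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

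\begin{document}

\begin{abstract}
Erd\H{o}s and R\'enyi showed that every graph on $n$ vertices can be given a non-trivial automorphism by changing at most $(n-1)/2$ edges. We construct graphs with quantum symmetry for which $(\frac12-o(1))n$ changes are needed. In fact, every permutation of the vertices changes the adjacency of at least a proportion $\frac12-o(1)$ of the pairs that it moves, which is best possible. At the same time, the quantum automorphism group is transitive on the vertices, on the arcs, and on all but a vanishing proportion of the non-adjacent pairs.

The graphs come from linear systems that place a twisted Reed--Solomon code at each vertex of a complete graph. Using the geometry of graph products of groups, we prove that such systems have operator solutions for every right-hand side. A random twist and a random right-hand side then remove all approximate classical symmetries.

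We also show that quantum isomorphic graphs can have edit distance $(\frac12-o(1))\binom n2$, which is again best possible.
\end{abstract}

\maketitle

\section{Introduction}

The quantum automorphism group $\Qut(G)$ of a finite graph $G$ contains the ordinary automorphism group $\Aut(G)$, and a basic problem in the subject is to determine how wide the gap between them can be. Van Dobben de Bruyn, Roberson and Schmidt \cite{DRS} proved that there are infinitely many graphs for which $\Aut(G)$ is trivial and $\Qut(G)$ is not. Building on this, van Dobben de Bruyn and Slofstra \cite{DS} showed that quantum symmetry is undecidable, and that it need not be witnessed in finite dimensions. There are also quantum vertex-transitive graphs that are not vertex-transitive \cite{LMR}. Hadamard graphs are a rich source of large quantum automorphism groups \cite{CM,Gromada}, but they always retain their antipodal automorphism.

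Both halves of the theorem of \cite{DRS} have quantitative versions. On the classical side, Erd\H{o}s and R\'enyi \cite{ER} defined the \emph{degree of asymmetry} $A(G)$ as the least number of edges that must be added or deleted to obtain a graph with a non-trivial automorphism. They proved that
\begin{equation}\label{eq:ER}
A(G)\le \tfrac12(n-1)
\end{equation}
for every graph on $n$ vertices, and that $A(G)=(\frac12-o(1))n$ for almost all graphs. The graphs of \cite{DRS} contain long pendant paths, so they have $A(G)=1$. Random graphs do not help, since almost all graphs have trivial quantum automorphism group \cite{LMR}.

We will use a stronger notion, which measures each permutation against its size; see \cite{KSV,GW} for related notions. Call $G$ \emph{$c$-asymmetric} if every permutation of $V(G)$ changes the adjacency of at least a proportion $c$ of the unordered pairs that it moves. For $n\ge4$, a $c$-asymmetric graph has $A(G)\ge c(n-2)$. Hence \eqref{eq:ER} forces $c\le\frac12+O(1/n)$.

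On the quantum side, the size of $\Qut(G)$ can be measured by its orbits on ordered pairs of vertices, called \emph{quantum orbitals}. These never mix equal, adjacent and non-adjacent pairs. The most one can ask is therefore that each of these three sets is a single quantum orbital.

We show that the two extremes can be approached simultaneously.

\begin{AlphTheorem}[Main result]\label{thm:A}
For every $\eps>0$, there are graphs $G$ with an arbitrarily large number $n$ of vertices such that:
\begin{enumerate}
\item $G$ is $(\frac12-\eps)$-asymmetric, and in particular $A(G)\ge(\frac12-\eps)(n-2)$;
\item the vertices of $G$ form one quantum orbit, the arcs of $G$ form one quantum orbital, and another quantum orbital contains all but at most $\eps n^2$ of the ordered pairs of distinct non-adjacent vertices.
\end{enumerate}
\end{AlphTheorem}

Like the constructions in \cite{AMRSSV,RS,DRS}, ours turns operator solutions of a linear system \cite{CLS} into quantum isomorphisms. The vertices are the local solutions of the system, grouped into blocks. To make any two vertices have very different neighborhoods, we let every two blocks share a variable, as in Fon-Der-Flaass's construction of strongly regular graphs \cite{FDF}, and we let the local solutions form a code of large distance. The system is thus a Tanner code \cite{Tanner} on a complete graph, and it is heavily overdetermined.

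The main step is to show that it nevertheless has operator solutions. Slofstra and Zhang \cite{SZ} used small cancellation theory to find operator solutions when there is one equation at each vertex of a graph with suitable degree and girth. Theorem~\ref{thm:operator} allows any number of equations at each vertex of a complete graph, provided that each of their nonzero linear combinations involves at least seven variables. Its proof adapts the windmill method of Gromov and Dahmani--Guirardel--Osin \cite{DGO} (see also \cite{CMM,BDDKPS}) to Genevois's quasi-median geometry of graph products \cite{Gen}.

\subsection*{Additional results}
If we do not ask for transitivity, then every large number of vertices can be achieved. This determines asymptotically how asymmetric a graph with quantum symmetry can be.

\begin{AlphTheorem}\label{thm:B}
For every $\eps>0$ and every sufficiently large $n$, there is a $(\frac12-\eps)$-asymmetric graph on $n$ vertices with quantum symmetry. Consequently, the maximum of $A(G)$ over the $n$-vertex graphs with quantum symmetry is $(\frac12-o(1))n$. If $n$ is the seventh power of a prime, then this maximum is $\frac n2-O(n^{6/7})$.
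\end{AlphTheorem}

It was also shown in \cite{DRS} that two asymmetric graphs can be quantum isomorphic without being isomorphic. We prove the optimal quantitative form of this statement. The \emph{edit distance} between two graphs of the same order is the least number of edges that must be added to or deleted from one to make it isomorphic to the other.

\begin{AlphTheorem}\label{thm:C}
For every $\eps>0$ and every $m\ge2$, there are arbitrarily large $n$ and pairwise quantum isomorphic graphs $G_1,\dots,G_m$ on $n$ vertices, all satisfying the conclusions of Theorem~\ref{thm:A}, such that any two of them have edit distance at least $(\frac12-\eps)\binom n2$.
\end{AlphTheorem}

The constant $\frac12$ cannot be increased. Indeed, quantum isomorphic graphs have the same edge density $\rho$, so a random bijection mismatches $2\rho(1-\rho)\binom n2\le\frac12\binom n2$ pairs on average. The analogous problem for Weisfeiler--Leman equivalence is studied in \cite{DGNN,WL}.

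Our results are asymptotic. We do not decide whether the exceptional pairs in Theorem~\ref{thm:A}(b) can be removed altogether, or whether a graph with quantum symmetry can attain \eqref{eq:ER} exactly.

\subsection*{Organization of the paper}
In \S\ref{sec:prelim}, we collect definitions and standard facts.

In \S\ref{sec:windmill}, we prove a theorem on quotients of graph products, and in \S\ref{sec:operator} we deduce from it the existence of operator solutions.

In \S\ref{sec:graphs}, we define our graphs and construct their quantum symmetries.

In \S\ref{sec:twist}, we choose the coefficients of the linear system so that it has no approximate classical solutions. In \S\ref{sec:asym}, we use this to prove Theorems~\ref{thm:A} and~\ref{thm:B}.

Theorem~\ref{thm:C} is proved in \S\ref{sec:far}.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and undirected, and they are finite except for the Cayley graph $X$ introduced below and its subgraphs. An \emph{arc} is an ordered pair of adjacent vertices. The constants implicit in $O(\cdot)$ are absolute.

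\subsection{Quantum automorphisms}
A \emph{magic unitary} is a square matrix of projections in a nonzero unital $C^*$-algebra whose rows and columns all sum to $1$.

\begin{definition}
A \emph{quantum isomorphism} from $G$ to $G'$ is a magic unitary $(w_{xx'})_{x\in V(G),\,x'\in V(G')}$ such that $w_{xx'}w_{yy'}=0$ whenever exactly one of $x\sim y$ and $x'\sim y'$ holds. The algebra $C(\Qut(G))$ is the universal $C^*$-algebra generated by the entries of a quantum isomorphism $u$ from $G$ to itself. The graph $G$ has \emph{quantum symmetry} if this algebra is non-commutative.
\end{definition}

The condition $u_{xx'}\ne0$ defines an equivalence relation on vertices, and the condition $u_{xx'}u_{yy'}\neq0$ defines an equivalence relation between ordered pairs $(x,y)$ and $(x',y')$ \cite{LMR}. The classes are the \emph{quantum orbits} and the \emph{quantum orbitals}. By universality, it suffices to verify such a non-vanishing for any one quantum isomorphism from $G$ to itself. If $G$ has no quantum symmetry, then $C(\Qut(G))=C(\Aut(G))$. Hence an asymmetric graph with a quantum orbit of size at least two has quantum symmetry.

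\subsection{Measuring asymmetry}
Let $G$ have $n\ge4$ vertices, and let $\pi$ be a permutation of $V(G)$. Write $M(\pi)$ for the number of two-element sets $\{x,y\}$ with $\{\pi x,\pi y\}\ne\{x,y\}$. Write $D(\pi)$ for the number of those for which exactly one of $x\sim y$ and $\pi x\sim\pi y$ holds. Thus $G$ is $c$-asymmetric if $D(\pi)\ge cM(\pi)$ for all $\pi$.

Suppose that $\pi$ moves exactly $t\ge2$ vertices. It moves every pair containing one of them, apart from at most $t/2$ transposed pairs, so
\begin{equation}\label{eq:M}
2(n-2)\le t\,(n-1-t/2)\le M(\pi)\le tn .
\end{equation}
Changing one edge changes $D(\pi)$ by at most $2$, so
\begin{equation}\label{eq:AD}
A(G)\ge\tfrac12\min_{\pi\ne1}D(\pi).
\end{equation}
Together these show that a $c$-asymmetric graph has $A(G)\ge c(n-2)$.

A vertex \emph{distinguishes} $x$ and $x'$ if it is adjacent to exactly one of them. If any two distinct vertices are distinguished by at least $\Delta$ vertices, then counting pairs that consist of a moved and a fixed vertex gives
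\begin{equation}\label{eq:small}
D(\pi)\ge t(\Delta-t).
\end{equation}

\begin{lemma}\label{lem:criterion}
Let $\delta>0$. Suppose that any two distinct vertices of $G$ are distinguished by at least $(\frac12-\delta)n$ vertices, and that $D(\pi)\ge\frac12M(\pi)-\delta n^2$ for every permutation $\pi$. Then $G$ is $(\frac12-4\sqrt\delta)$-asymmetric.
\end{lemma}
\begin{proof}
We may assume that $4\sqrt\delta<\frac12$. If $t\le\sqrt\delta\,n$, then \eqref{eq:M} and \eqref{eq:small} give $D(\pi)\ge(\frac12-2\sqrt\delta)tn\ge(\frac12-2\sqrt\delta)M(\pi)$. Otherwise \eqref{eq:M} gives $M(\pi)\ge tn/4\ge\sqrt\delta\,n^2/4$, and so $\delta n^2\le4\sqrt\delta\,M(\pi)$.
\end{proof}

We will also use McDiarmid's inequality \cite{McD}. If $Z$ is a function of independent random variables, and changing the $i$-th variable changes $Z$ by at most $c_i$, then $\Pr[Z\le\E Z-\lambda]\le\exp(-2\lambda^2/\sum_ic_i^2)$ for all $\lambda>0$.

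\subsection{The geometry of graph products}
Let $\Lambda$ be a finite graph and $p$ a prime. The corresponding \emph{graph product} is the group $W$ with generators $e_u$ for $u\in V(\Lambda)$, subject to $e_u^p=1$ and to $[e_u,e_v]=1$ whenever $u\sim v$. For $U\subseteq V(\Lambda)$, let $\langle U\rangle$ be the subgroup generated by the $e_u$ with $u\in U$. Killing the other generators retracts $W$ onto $\langle U\rangle$. It follows that $\langle U\rangle$ is the graph product over $U$, and that $\langle U\rangle\cap\langle U'\rangle=\langle U\cap U'\rangle$. Let $\Star(u)$ consist of $u$ and its neighbors.

Let $X$ be the graph on $W$ in which $g$ is joined to $ge_u^m$, for $0<m<p$, by an edge with \emph{label} $u$. The group $W$ acts on $X$ from the left. We denote the distance in $X$ by $d$.

A subgraph $Y$ is \emph{gated} if it is induced and every vertex $x$ has a \emph{gate} in $Y$, that is, a vertex $y\in Y$ with $d(x,z)=d(x,y)+d(y,z)$ for all $z\in Y$. Gated subgraphs are convex, and in particular connected.

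A \emph{hyperplane} is a class of the equivalence relation on edges generated by being two sides of a triangle or opposite sides of an induced square. The \emph{carrier} $C(h)$ of a hyperplane $h$ is the subgraph induced by the endpoints of its edges. The \emph{sectors} of $h$ are the components that remain when its edges are deleted. We say that $h$ \emph{separates} two sets of vertices if they are contained in two different sectors. Two distinct hyperplanes are \emph{transverse} if they contain adjacent sides of an induced square.

\begin{proposition}[{\cite[\S2 and Proposition 8.2]{Gen}, \cite[\S2.2]{GM}}]\label{prop:qm}\leavevmode
\begin{enumerate}
\item Carriers and sectors are gated. A hyperplane separates the endpoints of each of its edges, and $d(x,y)$ is the number of hyperplanes separating $x$ from $y$.
\item A non-empty intersection of gated subgraphs is gated. Finitely many pairwise intersecting gated subgraphs have a common vertex \textup(the Helly property\textup).
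\item A hyperplane that separates $x$ from its gate in a gated subgraph $Y$ separates $x$ from $Y$. Hence $d(x,Y)$ is the number of hyperplanes separating $x$ from $Y$.
\item The hyperplane containing an edge at $g$ with label $u$ has carrier $g\langle\Star(u)\rangle$, and it consists of all edges of this carrier with label $u$.
\end{enumerate}
\end{proposition}

For a connected subgraph $Y$, let $\cH(Y)$ be the set of hyperplanes that contain an edge of $Y$. We call these the \emph{hyperplanes of $Y$}. Thus $h\notin\cH(Y)$ if and only if $Y$ lies in a single sector of $h$. By (d), a hyperplane $h'\neq h$ belongs to $\cH(C(h))$ if and only if it is transverse to $h$, and in that case the labels of $h$ and $h'$ are adjacent in $\Lambda$.

\section{A quotient of a graph product in which the local groups survive}\label{sec:windmill}

Fix a prime $p$ and a finite set $I$ with $|I|\ge4$. Let $W$ be the group generated by elements $e_{ij}$, for distinct $i,j\in I$, with the relations
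\[ e_{ij}^p=1,\qquad e_{ij}e_{ji}=1,\qquad [e_{ij},e_{il}]=1 . \]
This is the graph product over the line graph of the complete graph on $I$. The labels are the two-element subsets of $I$, and two distinct labels are adjacent when they intersect. The subgroup $W_i=\langle e_{ij}:j\ne i\rangle$ is isomorphic to $\F_p^{I\setminus\{i\}}$ via $a\mapsto e_i^a:=\prod_{j\neq i}e_{ij}^{a_j}$. The \emph{weight} of $a$, or of $e_i^a$, is the number of nonzero coordinates of $a$.

\begin{theorem}\label{thm:quotient}
For each $i\in I$, let $R_i\le W_i$ be a subgroup whose non-trivial elements all have weight at least $7$. Let $N$ be the normal closure of $\bigcup_iR_i$ in $W$. Then:
\begin{enumerate}
\item $N\cap W_iW_j=R_iR_j$ for all $i,j\in I$;
\item any homomorphisms $\beta_i:R_i\to\F_p$, for $i\in I$, have a common extension to a homomorphism $\beta:N\to\F_p$ that is invariant under conjugation by $W$.
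\end{enumerate}
\end{theorem}

To prove this, we build $N$ in stages by playing ping-pong around larger and larger subgraphs of $X$.

\subsection{Cells}
A \emph{cell} is a subgraph of $X$ induced by a coset $Y=gW_i$. Every vertex and every edge of $X$ lies in a cell. We put $R_Y=gR_ig^{-1}$. This group preserves $Y$, and it depends only on $Y$ because $W_i$ is abelian.

\begin{lemma}\label{lem:cells}
Let $Y$ be a cell.
\begin{enumerate}
\item The cell $Y$ has $|I|-1$ hyperplanes, and the carriers of any three of them intersect in exactly $Y$. In particular, $Y$ is gated, and two distinct cells share at most two hyperplanes.
\item A hyperplane transverse to three hyperplanes of $Y$ belongs to $\cH(Y)$.
\item If $1\ne r\in R_Y$ and $x\in X$, then at least seven hyperplanes of $Y$ separate $x$ from $rx$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $Y=W_i$. By Proposition~\ref{prop:qm}(d), it has exactly one hyperplane with each label $\{i,j\}$, and the carrier of this hyperplane is $\langle\Star\{i,j\}\rangle$. A two-element set that meets three different sets of the form $\{i,j\}$ must contain $i$. This proves (a).

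For the same reason, the label of a hyperplane $h$ as in (b) contains $i$. By the Helly property and (a), the carrier $C(h)$ contains a vertex of $Y$. The edges at this vertex that have the label of $h$ belong to both $h$ and $Y$.

For (c), let $y$ be the gate of $x$ in $Y$, so that $ry$ is the gate of $rx$. As $Y$ is convex, $d(y,ry)$ is the weight of $r$. Hence at least seven hyperplanes of $Y$ separate $y$ from $ry$. By Proposition~\ref{prop:qm}(c), none of them separates a vertex from its gate in $Y$.
\end{proof}

\subsection{Windmills}
For a subgraph $\Omega$ of $X$, let $H_\Omega$ be the group generated by the groups $R_Y$ for the cells $Y\subseteq\Omega$.

\begin{definition}
A \emph{windmill} is a non-empty gated subgraph $\Omega$ that is invariant under $H_\Omega$ and satisfies $|\cH(Y)\cap\cH(\Omega)|\le2$ for every cell $Y\not\subseteq\Omega$.
\end{definition}

Fix a windmill $\Omega$. Let $\cB$ be the set of cells that meet $\Omega$ without being contained in it. For $Y\in\cB$, let $X_Y$ be the set of vertices that are separated from $\Omega$ by at least three hyperplanes of $Y$. Note that $X_Y$ is disjoint from $\Omega$.

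\begin{lemma}\label{lem:pingpong}
Let $Y\in\cB$ and $1\neq r\in R_Y$.
\begin{enumerate}
\item If $x\notin X_Y$, then $rx\in X_Y$.
\item If $Y'\in\cB$ and $Y'\ne Y$, then $X_Y\cap X_{Y'}=\varnothing$.
\item If the carrier of a hyperplane $h$ meets both $\Omega$ and $X_Y$, then $h\in\cH(Y)$.
\item If $d(z,\Omega)\le d(rz,\Omega)$, then $rz\in X_Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take seven hyperplanes of $Y$ that separate $x$ from $rx$. At most two of them belong to $\cH(\Omega)$, and at most two separate $x$ from $\Omega$. Each of the others has $x$ and $\Omega$ in the same sector, and so separates $rx$ from $\Omega$.

(b) Suppose that $x\in X_Y\cap X_{Y'}$. By Lemma~\ref{lem:cells}(a), some $h'\in\cH(Y')\setminus\cH(Y)$ separates $x$ from $\Omega$. By Lemma~\ref{lem:cells}(b), some $h\in\cH(Y)$ that separates $x$ from $\Omega$ is not transverse to $h'$. Then $C(h)$ lies in one sector of $h'$. Since $C(h)\supseteq Y$ meets $\Omega$, the hyperplane $h'$ separates $x$ from $C(h)$. Likewise, $h$ separates $x$ from $C(h')$. A path from $x$ to $\Omega$ has to cross both $h$ and $h'$, but neither can be crossed first. This is a contradiction.

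(c) Three hyperplanes of $Y$ separate two vertices of $C(h)$. So $h$ is one of them or is transverse to all three, and Lemma~\ref{lem:cells}(b) applies.

(d) We claim that
\begin{equation}\label{eq:dist}
\begin{aligned}
d(x,\Omega)&\le d(x,Y)+2 &&\text{if }x\notin X_Y,\\
d(x,\Omega)&\ge d(x,Y)+3 &&\text{if }x\in X_Y.
\end{aligned}
\end{equation}
Since $Y$ meets $\Omega$, a hyperplane that separates $x$ from $\Omega$ either belongs to $\cH(Y)$ or separates $x$ from $Y$. With Proposition~\ref{prop:qm}(c), this gives the first inequality.

For the second, let $x\in X_Y$, and let $h'$ separate $x$ from $Y$. Then $h'\notin\cH(Y)$, so some $h\in\cH(Y)$ that separates $x$ from $\Omega$ is not transverse to $h'$. Hence $h'$ separates $x$ from $C(h)\supseteq Y$. Every path from $x$ to $\Omega$ meets $C(h)$, and therefore crosses $h'$. So such a path crosses all $d(x,Y)$ hyperplanes that separate $x$ from $Y$, as well as three hyperplanes of $Y$. This proves \eqref{eq:dist}.

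Now suppose that $rz\notin X_Y$. Then $z=r^{-1}(rz)\in X_Y$ by (a). As $d(rz,Y)=d(z,Y)$, we obtain $d(rz,\Omega)<d(z,\Omega)$ from \eqref{eq:dist}.
\end{proof}

Let $L$ be the group generated by the $R_Y$ with $Y\in\cB$. A \emph{reduced word} is a product $r_m\cdots r_1$ with $1\ne r_t\in R_{Y_t}$, $Y_t\in\cB$ and $Y_t\ne Y_{t+1}$. By Lemma~\ref{lem:pingpong}(a) and (b), every non-empty reduced word satisfies
\begin{equation}\label{eq:pingpong}
r_1x\in X_{Y_1}\quad\Longrightarrow\quad r_m\cdots r_1x\in X_{Y_m},
\end{equation}
and the hypothesis holds for all $x\notin X_{Y_1}$.

\begin{proposition}\label{prop:step}
The group $L$ is the free product of the groups $R_Y$ for $Y\in\cB$, and $g\Omega\cap\Omega=\varnothing$ whenever $1\ne g\in L$. Moreover, there is a windmill $\Omega'$ that contains precisely those cells that meet $L\Omega$, and $H_{\Omega'}=L\rtimes H_\Omega$.
\end{proposition}
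\begin{proof}
The first sentence follows by applying \eqref{eq:pingpong} to $x\in\Omega$. The group $H_\Omega$ preserves $\Omega$, so it permutes $\cB$, normalizes $L$, and intersects $L$ trivially. Hence $LH_\Omega=L\rtimes H_\Omega$.

Let $U_0$ be the union of the cells that meet $\Omega$, and put $U=LU_0$. The graph $U_0$ is connected, and $rU_0\cap U_0\supseteq Y$ for $r\in R_Y$ and $Y\in\cB$. So $U$ is connected. Let $\Omega'$ be the intersection of all sectors containing $U$, or $X$ if there are none. Then $\Omega'$ is gated and invariant under $LH_\Omega$, and it contains every cell that meets $L\Omega$. Furthermore $\cH(\Omega')=\cH(U)$, so the carrier of every hyperplane of $\Omega'$ meets $L\Omega$.

We claim that a cell $Z$ sharing three hyperplanes $h_1,h_2,h_3$ with $\Omega'$ meets $L\Omega$. Fix $z\in Z$. After translating by an element of $L$, we may assume that
\begin{equation}\label{eq:closest}
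d(z,\Omega)\le d(gz,\Omega)\qquad\text{for all }g\in L.
\end{equation}
Let $h\in\{h_1,h_2,h_3\}$, and choose a reduced word $g=r_m\cdots r_1$ with $m$ minimal such that $gC(h)$ meets $\Omega$. Suppose that $m\ge1$. By \eqref{eq:closest} and Lemma~\ref{lem:pingpong}(d), we have $r_1z\in X_{Y_1}$, so $gz\in X_{Y_m}$ by \eqref{eq:pingpong}. Since $z\in C(h)$, the carrier $C(gh)$ meets both $\Omega$ and $X_{Y_m}$. Lemma~\ref{lem:pingpong}(c) gives $gh\in\cH(Y_m)$, and hence $gC(h)\supseteq Y_m$. But then $r_m^{-1}gC(h)\supseteq Y_m$ also meets $\Omega$, which contradicts the minimality of $m$.

So $C(h_1)$, $C(h_2)$ and $C(h_3)$ all meet $\Omega$. By the Helly property, so does their intersection, which is $Z$. This proves the claim.

As every cell has at least three hyperplanes, the claim shows that the cells contained in $\Omega'$ are exactly the $L$-translates of the cells meeting $\Omega$. Thus $H_{\Omega'}=LH_\Omega$. It also shows that every other cell shares at most two hyperplanes with $\Omega'$. Therefore $\Omega'$ is a windmill.
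\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
The single vertex $\Omega_0=\{1\}$ is a windmill. Define $\Omega_{t+1}=\Omega_t'$ by Proposition~\ref{prop:step}, and write $H_t=H_{\Omega_t}$ and $H_{t+1}=L_t\rtimes H_t$. Since $\Omega_{t+1}$ contains $\Omega_t$ and all of its neighbors, every cell lies in some $\Omega_t$. Hence $N=\bigcup_tH_t$.

(a) Let $g\in N\cap W_iW_j$, so that $gW_j$ meets $W_i$. Both $W_i$ and $W_j$ lie in $\Omega_1$, and every element of $H_{t+1}\setminus H_t$ moves $\Omega_t$ off itself. It follows that $g\in H_1=L_0$. For the windmill $\Omega_0$ we have $\cB=\{W_l:l\in I\}$, and Lemma~\ref{lem:cells}(a) shows that $W_l\cap X_{W_{l'}}=\varnothing$ for $l\ne l'$.

Write $g$ as a reduced word. Delete the leftmost letter if it lies in $R_i$, and the rightmost letter if it lies in $R_j$. What remains is an element $g'\in W_iW_j$. If it is a non-empty word $r_m\cdots r_1$, then $Y_1\ne W_j$ and $Y_m\ne W_i$. By \eqref{eq:pingpong}, the set $g'W_j$ is contained in $X_{Y_m}$, which is disjoint from $W_i$. This is impossible, so $g\in R_iR_j$. The reverse inclusion is clear.

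(b) For a cell $Y=gW_i$, define $\beta_Y:R_Y\to\F_p$ by $\beta_Y(grg^{-1})=\beta_i(r)$. This does not depend on the choice of $g$, and $\beta_{wY}(wrw^{-1})=\beta_Y(r)$ for all $w\in W$ and $r\in R_Y$.

Suppose that we have a homomorphism $H_t\to\F_p$ extending $\beta_Y$ for all cells $Y\subseteq\Omega_t$; for $t=0$ there is nothing to prove. On the free product $L_t$, the maps $\beta_Y$ define a homomorphism that is invariant under conjugation by $H_t$. The two homomorphisms therefore combine to one on $L_t\rtimes H_t$. It extends $\beta_Y$ for all cells meeting $\Omega_t$. Since $\F_p$ is abelian, it also does so for their $L_t$-translates, that is, for all cells in $\Omega_{t+1}$.

By induction we obtain a homomorphism $\beta:N\to\F_p$ extending every $\beta_Y$. It is invariant under conjugation by $W$, because this holds on the generating set $\bigcup_YR_Y$.
\end{proof}

\section{Operator solutions to linear systems on complete graphs}\label{sec:operator}

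Suppose that each $i\in I$ carries a linear code $\cC_i\le\F_p^{I\setminus\{i\}}$. Consider the problem of choosing a codeword at every $i$ so that the codewords $f$ at $i$ and $g$ at $j$ always satisfy $f_j+g_i=c_{ij}$. If the codes have small dimension, then for most right-hand sides $c$ there is no solution. The next theorem gives an operator solution for every $c$, in which moreover every consistent pair of codewords occurs.

\begin{theorem}\label{thm:operator}
Let $p$ be an odd prime and $|I|\ge4$. Suppose that the nonzero elements of each dual code $\cC_i^\perp$ have weight at least $7$, and let $c_{ij}=c_{ji}\in\F_p$ be arbitrary. Then there are projections $P_i(f)$, for $i\in I$ and $f\in\cC_i$, on a nonzero Hilbert space, such that $\sum_fP_i(f)=1$ and
\[ P_i(f)P_j(g)\ne0\quad\Longleftrightarrow\quad f_j+g_i=c_{ij}\qquad(i\ne j). \]
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:quotient} with
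\[ R_i=\{e_i^a:a\in\cC_i^\perp\},\qquad \beta_i(e_i^a)=-\tfrac12\textstyle\sum_{j\neq i}a_jc_{ij}, \]
where division by $2$ takes place in $\F_p$. Let $\omega$ be a primitive complex $p$-th root of unity, and let $\rho$ be the unitary representation of $W$ induced from the character $\omega^\beta$ of $N$. Since $\beta$ is invariant under conjugation, $\rho(w)$ is the scalar $\omega^{\beta(w)}$ for $w\in N$. A unit vector $\xi$ supported on the trivial coset satisfies $\langle\rho(w)\xi,\xi\rangle=0$ for $w\notin N$.

Put $T_{ij}=\omega^{c_{ij}/2}\rho(e_{ij})$, so that $T_{ij}T_{ji}=\omega^{c_{ij}}$. The map $a\mapsto T_i^a:=\prod_jT_{ij}^{a_j}$ is a unitary representation of $\F_p^{I\setminus\{i\}}$, and by the choice of $\beta_i$ it is trivial on $\cC_i^\perp$. Hence its spectral projections
\[ P_i(f)=\E_a\,\omega^{-a\cdot f}\,T_i^a\qquad(f\in\cC_i) \]
sum to $1$, where $\E_a$ is the average over all $a$. The unitary $T_{ij}$ acts as $\omega^{f_j}$ on the range of $P_i(f)$, so
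\[ \omega^{c_{ij}}P_i(f)P_j(g)=P_i(f)T_{ij}T_{ji}P_j(g)=\omega^{f_j+g_i}P_i(f)P_j(g). \]
This proves the forward implication.

Conversely, suppose that $f_j+g_i=c_{ij}$. We have
\[ \langle P_i(f)P_j(g)\xi,\xi\rangle=\E_{a,a'}\,\omega^{-a\cdot f-a'\cdot g}\,\langle T_i^aT_j^{a'}\xi,\xi\rangle. \]
A term of this average vanishes unless $e_i^ae_j^{a'}\in N$. In that case Theorem~\ref{thm:quotient}(a) gives $r\in\cC_i^\perp$ and $r'\in\cC_j^\perp$ with $e_i^{a-r}=e_j^{r'-a'}$. This element lies in $W_i\cap W_j$, so it equals $e_{ij}^m=e_{ji}^{-m}$ for some $m$. Then $T_i^a=T_{ij}^m$ and $T_j^{a'}=T_{ji}^m$, while $a\cdot f=mf_j$ and $a'\cdot g=mg_i$. So the term equals $\omega^{m(c_{ij}-f_j-g_i)}=1$. Thus all terms are $0$ or $1$, and the term with $a=0$ and $a'=0$ is $1$. Hence $P_i(f)P_j(g)\neq0$.
\end{proof}

\section{A family of quantum arc-transitive graphs}\label{sec:graphs}

From now on, we work with the following data:
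\begin{itemize}
\item a prime $p\ge11$, and the index set $I=\F_p$;
\item a subgroup $K\le\F_p^\times$ of odd order, whose index we denote by $q$;
\item a non-empty set $\Sigma\subseteq\F_p^\times/K$, whose size we denote by $k$;
\item a function $\mu:\F_p^\times/K\to\F_p^\times$, called the \emph{twist}.
\end{itemize}
Let $\cF$ be the space of tuples $f=(f_s)_{s\in\Sigma}$ of polynomials over $\F_p$ of degree at most $5$. For distinct $i,j\in I$, define a surjective linear map
\[ \ell_{ij}:\cF\to\F_p^\Sigma,\qquad \ell_{ij}(f)_s=\mu\big((j-i)s\big)\,f_s(j). \]
Let $S$ be the set of $v\in\F_p^\Sigma$ for which $\prod_sv_s$ is a nonzero square, and let $S^-$ be the set of $v$ for which this product is a non-square.

\begin{definition}
A \emph{right-hand side} is a family $b$ of vectors $b_{ij}=b_{ji}\in\F_p^\Sigma$, for distinct $i,j\in I$. The graph $G_b$ has vertex set $V=I\times\cF$, which is divided into the \emph{blocks} $V_i=\{i\}\times\cF$. There are no edges inside a block. For $x=(i,f)$ and $y=(j,g)$ with $i\ne j$, we put
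\[ v_b(x,y)=\ell_{ij}(f)+\ell_{ji}(g)-b_{ij}, \]
and we join $x$ and $y$ if $v_b(x,y)\in S$.
\end{definition}

Thus $G_b$ is an uncolored graph on $p^{6k+1}$ vertices.

\begin{proposition}\label{prop:qiso}
For any two right-hand sides $b$ and $b'$, there is a quantum isomorphism $w$ from $G_b$ to $G_{b'}$ such that $w_{xx'}\ne0$ if and only if $x$ and $x'$ lie in the same block, and
\begin{equation}\label{eq:values}
w_{xx'}w_{yy'}\ne0\quad\Longleftrightarrow\quad v_b(x,y)=v_{b'}(x',y')
\end{equation}
whenever $x,x'\in V_i$ and $y,y'\in V_j$ with $i\ne j$.
\end{proposition}
\begin{proof}
Fix $s\in\Sigma$. Let $\cC_i$ be the code formed by the words $(\mu((j-i)s)\varphi(j))_{j\ne i}$, where $\varphi$ ranges over the polynomials of degree at most $5$. Each word determines $\varphi$. By interpolation, any six coordinates of a word can be prescribed freely, so the nonzero elements of $\cC_i^\perp$ have weight at least $7$. Hence Theorem~\ref{thm:operator} applies with $c_{ij}=(b'_{ij}-b_{ij})_s$.

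Taking the tensor product over $s\in\Sigma$, we obtain projections $P_i(f)$, for $f\in\cF$, such that $\sum_fP_i(f)=1$ and
\[ P_i(f)P_j(g)\neq0\quad\Longleftrightarrow\quad\ell_{ij}(f)+\ell_{ji}(g)=b'_{ij}-b_{ij}. \]
Since $\ell_{ji}$ is surjective, every $P_i(f)$ is nonzero. Put $w_{(i,f),(i,f')}=P_i(f'-f)$, and let all other entries be zero. Then $w$ is a magic unitary satisfying \eqref{eq:values}. It is a quantum isomorphism because the blocks contain no edges, and adjacency between blocks is determined by $v_b$ and $v_{b'}$ in the same way.
\end{proof}

In general, an affine map of $I$ need not lift to an automorphism of $G_b$. When $\Sigma$ is the whole group, however, it lifts to an isomorphism onto some $G_{b'}$, from which we can return by a quantum isomorphism.

\begin{theorem}\label{thm:transitive}
Suppose that $\Sigma=\F_p^\times/K$, let $b$ be arbitrary, and put $n=|V|$. Then the vertices of $G_b$ form one quantum orbit and its arcs form one quantum orbital. Another quantum orbital contains all but at most $(k+1)n^2/p$ of the ordered pairs of distinct non-adjacent vertices.
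\end{theorem}
\begin{proof}
Let $(x,y)\in V_i\times V_j$ and $(x',y')\in V_{i'}\times V_{j'}$, with $i\ne j$ and $i'\ne j'$. Suppose that $v_b(x,y)$ and $v_b(x',y')$ both lie in $S$ or both lie in $S^-$. We show that the two pairs lie in the same quantum orbital.

Let $\alpha(t)=at+a_0$ be the affine permutation of $\F_p$ with $\alpha(i)=i'$ and $\alpha(j)=j'$. Put $\gamma_s=v_b(x',y')_s/v_b(x,y)_{as}$, so that $\gamma\in S$. The linear bijection $\Theta$ of $\F_p^\Sigma$ given by $(\Theta v)_s=\gamma_sv_{as}$ preserves $S$ and maps $v_b(x,y)$ to $v_b(x',y')$. Define a permutation $\Phi$ of $V$ by
\[ \Phi(l,f)=(\alpha(l),\tilde f),\qquad\text{where }\tilde f_s=\gamma_s\,(f_{as}\circ\alpha^{-1}). \]
For distinct $l,m\in I$ we have
\[ \ell_{\alpha(l)\alpha(m)}(\tilde f)_s=\mu\big((m-l)as\big)\gamma_sf_{as}(m)=\big(\Theta\,\ell_{lm}(f)\big)_s. \]
Define $b'$ by $b'_{\alpha(l)\alpha(m)}=\Theta b_{lm}$. Then $v_{b'}(\Phi z,\Phi z')=\Theta\,v_b(z,z')$ for all $z,z'$ in different blocks. So $\Phi$ is an isomorphism from $G_b$ to $G_{b'}$, and $v_{b'}(\Phi x,\Phi y)=v_b(x',y')$.

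Let $w$ be the quantum isomorphism from $G_{b'}$ to $G_b$ given by Proposition~\ref{prop:qiso}. Then $(w_{\Phi z,z'})_{z,z'}$ is a quantum isomorphism from $G_b$ to itself, and $w_{\Phi x,x'}w_{\Phi y,y'}\ne0$ by \eqref{eq:values}, as required.

In particular, the arcs form one quantum orbital. As every vertex has a neighbor, the vertices form one quantum orbit. Finally, $n^2/p$ ordered pairs lie within a block, and at most $kn^2/p$ of the others have a zero coordinate in $v_b$. All remaining non-adjacent pairs have $v_b\in S^-$.
\end{proof}

\section{A linear system without approximate classical solutions}\label{sec:twist}

Translating each block $V_i$ by an element $f^{(i)}\in\cF$ preserves the edges between $V_i$ and $V_j$ whenever $\ell_{ij}(f^{(i)})+\ell_{ji}(f^{(j)})=0$. We now choose the twist so that this rarely happens for a non-trivial reason. This is a quantitative counterpart of the perfectness of the solution groups in \cite{DRS}.

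\begin{proposition}\label{prop:twist}
Given $p$, $K$ and $\Sigma$, there is a twist $\mu$ with the following property. For every family $(f^{(i)})_{i\in I}$ in $\cF$, at most $q^{-1/225}p^2+5p$ pairs $\{i,j\}$ satisfy
\begin{equation}\label{eq:satisfied}
(f^{(i)},f^{(j)})\ne(0,0)\qquad\text{and}\qquad\ell_{ij}(f^{(i)})+\ell_{ji}(f^{(j)})=0.
\end{equation}
\end{proposition}
\begin{proof}
Give the pair $\{i,j\}$ the \emph{color} $\{(j-i)K,(i-j)K\}$. As $-1\notin K$, each color consists of two cosets, and different colors are disjoint. A \emph{grid} is a tuple $(i_1,\dots,i_{15},j_1,\dots,j_{15})\in I^{30}$ with $i_a\ne j_c$ for all $a,c$. It is \emph{rainbow} if the $225$ pairs $\{i_a,j_c\}$ have distinct colors.

Choose $\mu$ uniformly at random. For a rainbow grid, an element $s\in\Sigma$, and polynomials $\varphi_1,\dots,\varphi_{15},\psi_1,\dots,\psi_{15}$ of degree at most $5$, consider the event
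\begin{equation}\label{eq:grid}
\mu\big((j_c-i_a)s\big)\varphi_a(j_c)=-\mu\big((i_a-j_c)s\big)\psi_c(i_a)\ne0\qquad\text{for all }a,c.
\end{equation}
These $225$ equations evaluate $\mu$ at $450$ distinct cosets, so the event has probability at most $(p-1)^{-225}$. There are at most $p^{30}\cdot p\cdot p^{180}=p^{211}$ such events, and $p^{211}<(p-1)^{225}$ for $p\ge11$. So we may fix $\mu$ such that none of them occurs.

Now let $(f^{(i)})$ be given. Order $\Sigma$, and for $f^{(i)}\ne0$ let $s(i)$ be the first $s$ with $f^{(i)}_s\ne0$. Discard every pair $\{i,j\}$ in which $j$ is a root of $f^{(i)}_{s(i)}$ or $i$ is a root of $f^{(j)}_{s(j)}$. There are at most $5p$ of these. Let $F$ be the graph on $I$ formed by the remaining pairs that satisfy \eqref{eq:satisfied}.

For an edge $\{i,j\}$ of $F$, consider the first $s$ for which $f^{(i)}_s$ or $f^{(j)}_s$ is nonzero. One of the two terms in coordinate $s$ of \eqref{eq:satisfied} is then nonzero, so both are, and $s(i)=s(j)=s$. Consequently, if all pairs $\{i_a,j_c\}$ of a grid are edges of $F$, then $s(\cdot)$ is constant on the grid, and \eqref{eq:grid} holds for the corresponding polynomials. Such a grid is therefore not rainbow.

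By two applications of Jensen's inequality, the number of grids all of whose pairs are edges of $F$ is at least $(2|E(F)|/p^2)^{225}p^{30}$. On the other hand, suppose that two prescribed pairs of a grid have the same color. One of the $30$ entries occurs in only one of these pairs, and given the other entries it can take at most $2|K|$ values. So at most $\binom{225}2\cdot2|K|p^{29}\le2^{225}p^{30}/q$ grids are not rainbow. Comparing the two bounds gives $|E(F)|\le q^{-1/225}p^2$.
\end{proof}

\section{A random right-hand side gives a maximally asymmetric graph}\label{sec:asym}

Fix a twist as in Proposition~\ref{prop:twist}, and write
\[ n=p^{6k+1},\qquad \eta=q^{-1/225}+\sqrt{(k\log p)/p}. \]
Since $k\le p$, we have $k/p\le\eta$. We will verify the two hypotheses of Lemma~\ref{lem:criterion} with $\delta=O(\eta)$.

\begin{lemma}\label{lem:character}
Let $v\in\F_p^\Sigma$ be uniformly random, and let $0\ne a\in\F_p^\Sigma$. Then $v\in S$ with probability $\frac12+O(k/p)$, and exactly one of $v$ and $v+a$ lies in $S$ with probability $\frac12+O(k/p)$.
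\end{lemma}
\begin{proof}
Let $\chi$ be the Legendre symbol. The function that is $1$ on $S$ and $-1$ elsewhere agrees with $\prod_s\chi(v_s)$ outside an event of probability at most $k/p$. Both claims now follow from the identities $\sum_t\chi(t)=0$ and $\sum_t\chi(t)\chi(t+c)=-1$ for $c\ne0$.
\end{proof}

\begin{lemma}\label{lem:distinguish}
For every $b$, any two distinct vertices of $G_b$ are distinguished by at least $(\frac12-O(k/p))n$ vertices.
\end{lemma}
\begin{proof}
Let the two vertices be $x=(i,f)$ and $x'=(i',f')$, and let $z$ be uniformly random in a block $V_j$ with $j\ne i,i'$. If $i\ne i'$, then $v_b(x,z)$ and $v_b(x',z)$ are independent and uniform. If $i=i'$, then they are uniform and differ by the constant $\ell_{ij}(f'-f)$, which is nonzero for all but at most five $j$. By Lemma~\ref{lem:character}, in all but at most six blocks, a proportion $\frac12+O(k/p)$ of the vertices distinguishes $x$ and $x'$.
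\end{proof}

There are too many permutations of $V$ for a union bound. We instead test a permutation on one vertex from each block, in the spirit of the sampling methods for dense graph problems \cite{AFK}. A \emph{sample} is a family $\sigma=(x_i,y_i)_{i\in I}$ with $x_i\in V_i$ and $y_i\in V$. There are at most $n^{2p}$ samples. Put $\theta=\sqrt{3(\log n)/p}$, so that
\[ \theta=O(\eta)\qquad\text{and}\qquad\exp(-\theta^2p^2)=n^{-3p}. \]

\begin{proposition}\label{prop:global}
Let $b$ be uniformly random. With probability at least $1-n^{-p}$, every permutation $\pi$ of the vertices of $G_b$ satisfies
\[ D(\pi)\ge\tfrac12M(\pi)-O(\eta)\,n^2. \]
\end{proposition}
\begin{proof}
For a sample $\sigma$, let $M(\sigma)$ be the number of pairs $\{i,j\}$ with $(x_i,x_j)\ne(y_i,y_j)$. Let $D(\sigma)$ be the number of pairs for which exactly one of $x_i\sim x_j$ and $y_i\sim y_j$ holds. Let $m_l$ be the number of $i$ with $y_i\in V_l$, and put $Q(\sigma)=\sum_lm_l^2\ge p$. Of these quantities, only $D(\sigma)$ depends on $b$.

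\smallskip
\noindent\emph{Step 1: The expectation for a fixed sample.}
From the pairs counted by $M(\sigma)$, discard the following.
\begin{itemize}
\item The pairs for which $y_i$ and $y_j$ lie in the same block. There are at most $Q(\sigma)$ of these.
\item The pairs with $y_i\in V_j$ and $y_j\in V_i$. There are at most $p$ of these.
\item The pairs with $y_i\in V_i$, $y_j\in V_j$ and $v_b(x_i,x_j)=v_b(y_i,y_j)$. This condition does not depend on $b$. Let $f^{(i)}\in\cF$ be the difference between $y_i$ and $x_i$ if $y_i\in V_i$, and let $f^{(i)}=0$ otherwise. These pairs then satisfy \eqref{eq:satisfied}, so there are at most $q^{-1/225}p^2+5p$ of them.
\end{itemize}
Consider a remaining pair. If $y_i\in V_i$ and $y_j\in V_j$, then $v_b(x_i,x_j)$ and $v_b(y_i,y_j)$ are uniform and differ by a nonzero constant. Otherwise they involve different entries of $b$, so they are independent and uniform. In both cases, Lemma~\ref{lem:character} shows that the pair is counted by $D(\sigma)$ with probability $\frac12+O(k/p)$. Therefore
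\[ \E_bD(\sigma)\ge\tfrac12M(\sigma)-Q(\sigma)-q^{-1/225}p^2-O(kp). \]

\smallskip
\noindent\emph{Step 2: A bound for all samples.}
Changing the entry $b_{ll'}$ changes $D(\sigma)$ by at most $1+m_lm_{l'}$, and
\[ \sum_{\{l,l'\}}(1+m_lm_{l'})^2\le p^2+Q(\sigma)^2\le2Q(\sigma)^2. \]
By McDiarmid's inequality, the probability that $D(\sigma)\le\E_bD(\sigma)-\theta pQ(\sigma)$ is at most $n^{-3p}$. So with probability at least $1-n^{-p}$, we have
\begin{equation}\label{eq:samples}
D(\sigma)\ge\tfrac12M(\sigma)-O(\eta)\,pQ(\sigma)\qquad\text{for all samples }\sigma.
\end{equation}

\smallskip
\noindent\emph{Step 3: From samples to permutations.}
Fix $b$ satisfying \eqref{eq:samples}, and let $\pi$ be any permutation of $V$. Choose $x_i\in V_i$ independently and uniformly, and put $y_i=\pi x_i$. Each $m_l$ is a sum of independent indicator variables, and it has mean $1$ because $\pi$ is a bijection. Hence $\E\,m_l^2\le2$ and $\E\,Q(\sigma)\le2p$.

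Two vertices in different blocks are both among the $x_i$ with probability $(p/n)^2$, and at most $n^2/p$ pairs lie within a block. Thus
\[ (n/p)^2\,\E D(\sigma)\le D(\pi),\qquad (n/p)^2\,\E M(\sigma)\ge M(\pi)-n^2/p. \]
The result follows by taking expectations in \eqref{eq:samples} and multiplying by $(n/p)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $q$ be a large even number. By Dirichlet's theorem, there are arbitrarily large primes $p\equiv q+1\pmod{2q}$. For such $p$, the subgroup $K\le\F_p^\times$ of index $q$ has odd order. Take $\Sigma=\F_p^\times/K$, so that $k=q$.

By Lemma~\ref{lem:distinguish}, Proposition~\ref{prop:global} and Lemma~\ref{lem:criterion}, the graph $G_b$ is $(\frac12-O(\sqrt\eta))$-asymmetric with probability at least $1-n^{-p}$. We can make $\eta$ and $(k+1)/p$ as small as we wish by first taking $q$ large and then taking $p$ large. This gives (a), and Theorem~\ref{thm:transitive} gives (b).
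\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Now take $K=\{1\}$ and $|\Sigma|=1$. Then $q=p-1$ and $k=1$, so $G_b$ has $p^7$ vertices and $\eta\to0$ as $p\to\infty$. Fix $b$ as in Proposition~\ref{prop:global}. As before, $G_b$ is $(\frac12-o(1))$-asymmetric. Let $w$ be the quantum isomorphism from $G_b$ to itself given by Proposition~\ref{prop:qiso}. It shows that each block lies in a quantum orbit, so $G_b$ has quantum symmetry for large $p$.

First let $n=p^7$, and let $\pi$ move $t\ge2$ vertices. If $t\le n/4$, then \eqref{eq:small} and Lemma~\ref{lem:distinguish} give $D(\pi)\ge n-O(n/p)$, since for large $p$ the bound in \eqref{eq:small} is smallest at $t=2$. If $t>n/4$, then $D(\pi)\ge\frac14M(\pi)\ge n$ for large $p$. By \eqref{eq:AD}, we obtain $A(G_b)\ge\frac n2-O(n^{6/7})$.

For general $n$, let $p$ be the largest prime with $p^7\le n$. By the prime number theorem, $n-p^7=o(n)$. Form $G$ by adding $n-p^7$ new vertices to $G_b$, and joining each new vertex to all vertices of $\bigcup_{i\in J}V_i$, for its own independent and uniformly random set $J\subseteq I$.

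By McDiarmid's inequality and a union bound, we may fix these sets so that any two of them differ in at least $(\frac12-o(1))p$ elements. So two new vertices are distinguished by at least $(\frac12-o(1))n$ vertices. The same holds for two old vertices by Lemma~\ref{lem:distinguish}. It also holds for an old and a new vertex. Indeed, the old vertex is adjacent to a proportion $\frac12+o(1)$ of every block but its own, whereas the new vertex is adjacent to all or none of each block.

Any permutation $\pi$ of $V(G)$ agrees with some permutation of $V(G_b)$ outside a set of $o(n)$ vertices. Hence Proposition~\ref{prop:global} gives $D(\pi)\ge\frac12M(\pi)-o(n^2)$ in $G$. By Lemma~\ref{lem:criterion}, the graph $G$ is $(\frac12-o(1))$-asymmetric.

Finally, $w$ vanishes between different blocks, and the neighborhood of each new vertex is a union of blocks. So extending $w$ by the identity matrix on the new vertices gives a quantum isomorphism from $G$ to itself, and $G$ has quantum symmetry. The upper bounds in the theorem follow from \eqref{eq:ER}.
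\end{proof}

\section{Quantum isomorphic graphs that are far from isomorphic}\label{sec:far}

The same samples can be used to compare two different graphs.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Choose the data as in the proof of Theorem~\ref{thm:A}. Fix a right-hand side $b'$, and let $b$ be uniformly random. For a sample $\sigma$, let $D'(\sigma)$ be the number of pairs $\{i,j\}$ for which the adjacency of $x_i$ and $x_j$ in $G_b$ differs from that of $y_i$ and $y_j$ in $G_{b'}$. This is a sum of $\binom p2$ independent indicator variables, each with mean $\frac12+O(k/p)$. By McDiarmid's inequality, it falls $\theta p^2$ below its mean with probability at most $n^{-3p}$. So with probability at least $1-n^{-p}$, all samples satisfy $D'(\sigma)\ge(\frac14-O(\eta))p^2$.

Given any bijection $\pi:V(G_b)\to V(G_{b'})$, average this bound over the samples $(x_i,\pi x_i)_{i\in I}$, as in Step~3 above. It follows that $\pi$ mismatches at least $(\frac14-O(\eta))n^2$ pairs. Hence the edit distance between $G_b$ and $G_{b'}$ is at least $(\frac12-O(\eta))\binom n2$.

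Now choose $m$ right-hand sides independently. With probability at least $1-m^2n^{-p}$, the resulting graphs all satisfy the conclusions of Theorem~\ref{thm:A}, and any two of them satisfy this bound. They are pairwise quantum isomorphic by Proposition~\ref{prop:qiso}.
\end{proof}

Three questions remain. The first is whether an asymmetric graph can have exactly three quantum orbitals; such a graph would be strongly regular. The second is the true order of the error term in Theorem~\ref{thm:B}. The third concerns dimension: our projections act on $\ell^2(W/N)$, and we do not know whether Theorem~\ref{thm:A} can be witnessed by finite-dimensional magic unitaries.

\end{document}
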